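\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ext}{\operatorname{ext}}

\title[Gauss-Bonnet formulas for analytic fronts]{Gauss-Bonnet formulas for wave fronts\\ with arbitrary analytic singularities}
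\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saji, Umehara and Yamada found four Gauss-Bonnet formulas for closed wave fronts in $3$-dimensional space forms, under restrictions on the singular points. We prove the four formulas for every closed real analytic front of even dimension, with no restriction on its singular points, and also for generic $C^\infty$ fronts. The signed number of swallowtails becomes the Euler integral of a local index, which is defined even where the front collapses a submanifold. The total singular curvature becomes the integral of Chern's transgression form over a cycle of conormal vectors. We also extend their results on inflection points and on fronts of bounded negative curvature to all even dimensions.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we prove Gauss-Bonnet formulas for wave fronts of any even dimension, without restricting the type of the singular points. A front $f:M^m\to N^{m+1}$ with unit normal $\nu$ carries two homomorphisms, $\phi=df$ and $\psi=\nabla\nu$, from $TM$ to the bundle $\E=\nu^\perp$. If $M$ is a closed surface and $f$ has only cuspidal edges and swallowtails, then
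\begin{align}
 \frac1{2\pi}\int_M K\,d\hat A&=\chi(M^+)-\chi(M^-)+S^+-S^-,\label{eq:old1}\\
 2\pi\chi(M)&=\int_M K\,dA+2\int_\Sigma\kappa_s\,d\tau\label{eq:old2}
\end{align}
hold \cite{LLR,K}. Here $\Sigma$ is the singular set, $M^\pm$ are the sets where $\phi$ preserves or reverses the orientation, $S^\pm$ count the positive and negative swallowtails, and $\kappa_s$ is the singular curvature. We call \eqref{eq:old1} the \emph{signed} and \eqref{eq:old2} the \emph{unsigned} formula. Saji, Umehara and Yamada extended them to the corank one singular points called peaks \cite{SUY1,SUY2}. In \cite{SUY3} they applied them to $\psi$ as well, and so obtained four formulas for fronts in space forms.

For surfaces, later work allows a boundary \cite{DZ,H} or $D_4^\pm$-points \cite{S1,S2}. In higher dimensions, the signed formula was extended in \cite{SUY4} to homomorphisms having only $A_k$-points; for maps between manifolds, see \cite{N,DF}. That hypothesis is not generic for fronts once $m\ge3$, because $D_4$-points then survive perturbation. We know of no earlier version of \eqref{eq:old2} for fronts of dimension $m>2$.

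In Section~\ref{sec:index}, we attach an integer $\iota(p)$ to every point of a real analytic front. It vanishes at a cuspidal edge and equals the sign at a swallowtail. Its definition does not require $f$ to be finite-to-one near $p$.

In Section~\ref{sec:GB}, we prove that every closed real analytic front of even dimension satisfies
\[
 \chi_\E=\chi(M^+)-\chi(M^-)+\int_\Sigma\iota\,d\chi,\qquad
 \chi(M)=\int_{M\setminus\Sigma}\K\,dA+\int_\C\Pi ,
\]
and that in a space form the same holds for $\psi$ (Theorem~\ref{thm:four}). Here $\chi_\E$ is the Euler number of $\E$, $\K$ is the Gauss-Bonnet-Chern integrand, $\Pi$ is Chern's transgression form, and $\C$ is a cycle of unit conormal vectors. For generic $C^\infty$ fronts both formulas hold, and the last term reduces to the integral of a polynomial in the singular principal curvatures of \cite{SUY3} and the curvature of $\E$. Points of higher corank then contribute to the signed formula only. Furthermore, we extend the Bleecker-Wilson formula, and we show that a closed $2$-dimensional front with dense regular set and $-C\le K^{\ext}<0$ has Euler characteristic zero. This removes one of the two curvature bounds from \cite[Theorem 3.30]{SUY3}, and it has a version in every even dimension (Theorem~\ref{thm:neg}).

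Some tameness is needed in the signed formula, since the sets $M^\pm$ of a $C^\infty$ front can have infinitely many components. Nor can ``front'' be weakened to ``frontal'' (Example~\ref{ex:blowup}). Our unsigned formula holds for abstract bundle homomorphisms. Our signed formula, unlike that of \cite{SUY4}, uses a Legendrian immersion, and we do not prove it for abstract front bundles which do not come from one.

Several ideas are borrowed. The index is a real counterpart of Behrend's function \cite{B}, and the signed formula is in the spirit of Kashiwara's index theorem \cite[Chapter IX]{KS}. Euler integration over tangent hyperplanes goes back to Viro \cite{V}. Vector fields tangent to strata were used by M.-H.~Schwartz and in \cite{SUY4}. The proof of the unsigned formula follows Chern's method \cite{C}; related results are the residue theorems of \cite{HL} and the extrinsic Gauss-Bonnet theorem for subanalytic sets \cite{Fu}.

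\section{Indices of singular points}\label{sec:index}

Throughout, $M$ is a closed connected oriented $m$-manifold. Let $\phi:TM\to\E$ be a homomorphism into an oriented bundle of rank $m$, with Jacobian function $\lambda$. We set $M^\pm=\{\pm\lambda>0\}$ and $\Sigma=\{\lambda=0\}$. The \emph{corank} of $p$ is $\dim\Ker\phi_p$, and $\Sigma^r$ is the set of points of corank $r$.

\subsection{Fronts and Legendrian foliations}
The following setting covers $\phi$ and $\psi$ at once. Let $Y$ be a real analytic $(2m+1)$-manifold with an analytic contact form $\alpha$. Let $\F$ be an analytic foliation with Legendrian leaves, such that $\Ker\alpha/T\F$ is oriented. For a Legendrian immersion $L:M\to Y$, put
\[
 \E_L=L^*(\Ker\alpha/T\F),
\]
and let $\phi_L:TM\to\E_L$ be $dL$ followed by the projection.

\begin{example}\label{ex:front}
Let $N^{m+1}$ be an oriented analytic Riemannian manifold and $Y$ its unit tangent bundle. A \emph{front} is a map $f:M\to N$ together with a unit normal field $\nu$ such that $L=(f,\nu)$ is an immersion. We call the front analytic if $L$ is. The Levi-Civita connection splits $\Ker\alpha$ into horizontal and vertical parts, and $dL=(\phi,\psi)$. If $\F$ consists of the fibers of $Y\to N$, then $\E_L=\nu^\perp$ and $\phi_L=\phi$. If $N$ has constant curvature, the unit normals of totally geodesic hypersurfaces form a second foliation, tangent to the horizontal part. For this one, $\E_L=\nu^\perp$ and $\phi_L=\psi$.
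\end{example}

Analytic coordinates $(x,y,z)\in\R^m\times\R^m\times\R$ on an open subset of $Y$ form an \emph{adapted chart} for $L$ on $U\subset M$ if
\begin{enumerate}
\item $dz-y\cdot dx$ is a positive multiple of $\alpha$,
\item the leaves of $\F$ are the level sets of $(y,z-x\cdot y)$,
\item $x\circ L$ is a coordinate system on $U$.
\end{enumerate}
Adapted charts exist near each point. Indeed, by \cite[\S20]{AGV} there are coordinates $(P,Q,Z)$ in which $dZ-P\cdot dQ$ is a positive multiple of $\alpha$ and the leaves are the level sets of $(Q,Z)$. After $(P,Z)$ is replaced by $(P+cQ,Z+c|Q|^2/2)$ for a generic constant $c$, the map $P\circ L$ is a local coordinate system. Then take $(x,y,z)=(-P,Q,Z-P\cdot Q)$.

In an adapted chart, $L=(x,\nabla S(x),S(x))$ for a \emph{generating function} $S$. The form $dy$ trivializes $\E_L$, and
\begin{equation}\label{eq:hess}
 \phi_L=d(\nabla S)=\Hess S .
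\end{equation}
We set $\varepsilon=1$ if the coordinates $x$ and the trivialization $dy$ are both positive or both negative, and $\varepsilon=-1$ otherwise. Thus $\sgn\lambda=\varepsilon\sgn\det\Hess S$.

\subsection{Euler integrals}
We shall need bump functions, so we work in the o-minimal structure $\R_{\mathrm{an},\exp}$ (see \cite{D,DM}). It contains the restrictions of analytic functions to compact boxes, and also $C^\infty$ bump functions. The word \emph{definable} always refers to this structure.

Let $\chi_c$ be the additive Euler characteristic of definable sets, which equals $(-1)^k$ on an open $k$-cell. A definable integer valued function $a$ with finitely many values is called \emph{constructible}, and $\int a\,d\chi=\sum_j j\,\chi_c(a^{-1}(j))$. For such a function on an open set $U\subset\R^m$, put
\[
 (\DD a)(x)=\int_{B_\delta(x)}a\,d\chi ,
\]
where $B_\delta(x)$ is a sufficiently small open ball for any norm.

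\begin{fact}[\cite{D,V,Sc}]\label{fact:euler}
Euler integrals satisfy Fubini's theorem. The function $\DD a$ is well defined and constructible, also when $a$ depends definably on parameters. If $a$ has compact support in $U$, then $\int\DD a\,d\chi=\int a\,d\chi$. If $A$ is closed and $x\in A$, then $\DD1_A(x)$ is the Euler characteristic of $H_*(A,A\setminus\{x\})$.
\end{fact}

For a definable $C^\infty$ function $u$ on $U$, we set
\begin{equation}\label{eq:ind}
 \ind(u,x)=(-1)^m\,\DD1_{\{u\ge u(x)\}}(x)
 =1-\chi\bigl(B_\delta(x)\cap\{u<u(x)\}\bigr).
\end{equation}
The second equality is Poincar\'e duality. By Fact~\ref{fact:euler}, this number depends only on the homeomorphism type of the germ of $\{u\ge u(x)\}$ at $x$.

\begin{lemma}\label{lem:ind}
\begin{enumerate}
\item If $du_x\ne0$, then $\ind(u,x)=0$. If $du_x=0$ and $q$ is a non-degenerate quadratic form of index $j$ in additional variables, then $\ind(u+q,(x,0))=(-1)^j\ind(u,x)$.
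\item Let $\ell_x$ denote either the constant $u(x)$ for every $x$, or the affine function tangent to $u$ at $x$ for every $x$. Then
\[
 \int_U\ind(u-\ell_x,x)\,d\chi(x)
\]
is unchanged when $u$ is replaced by a definable $C^\infty$ function $v$ which agrees with $u$ outside a compact subset of $U$.
\item If $x$ is an isolated critical point, then $\ind(u,x)$ is the local degree of $\nabla u$ at $x$ \textup{(Khimshiashvili's formula \cite{Kh})}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim holds because a closed half-space has no local homology at its boundary. For the second, we may assume $u(x)=0$ and $q=\pm t^2$. Use the box $B_\delta(x)\times(-C\delta,C\delta)$, where $C$ is so large that $|u|<C^2\delta^2$ on $B_\delta(x)$. The fiber of $\{u\pm t^2\ge0\}$ has $\chi_c=\mp1$ over a point where $u\ge0$, and $\chi_c=0$ over a point where $u<0$. Now apply Fubini's theorem.

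(2) Let $\mathcal A$ be the space of constant functions or of affine functions, according to the case. For fixed $x$, the number
\[
 (-1)^m\DD1_{\{u\ge\ell\}}(x)-1_{\{u>\ell\}}(x)\qquad(\ell\in\mathcal A)
\]
vanishes if $\ell(x)\ne u(x)$, and equals $\ind(u-\ell,x)$ otherwise. By (1), it vanishes unless $\ell=\ell_x$. So its integral over $\mathcal A$ is $\ind(u-\ell_x,x)$. Hence the difference of the integrals for $u$ and $v$ is
\[
 \int_{\mathcal A}\int_U\Bigl((-1)^m\DD\bigl(1_{\{u\ge\ell\}}-1_{\{v\ge\ell\}}\bigr)
 -\bigl(1_{\{u>\ell\}}-1_{\{v>\ell\}}\bigr)\Bigr)\,d\chi(x)\,d\chi(\ell).
\]
The argument of $\DD$ has compact support in $U$, so $\DD$ can be omitted. We then integrate over $\ell$ first. For fixed $x$, each of the two brackets is the difference of the characteristic functions of two half-spaces of $\mathcal A$, both closed or both open. Its integral is therefore zero.

(3) Take a ball containing no other critical point, a definable bump function $\rho$ supported in it and equal to $1$ near $x$, and a small regular value $a$ of $\nabla u$. The critical points of $v(w)=u(w)-\rho(w)\,a\cdot w$ in the ball are the solutions of $\nabla u=a$ near $x$. They are non-degenerate, so by (1) the index at each of them is the sign of the Hessian determinant. Now apply (2) with constant functions.
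\end{proof}

\subsection{The index}
We call $L$ \emph{definable} if near each point its generating function in an adapted chart is definable and $C^\infty$. Every analytic $L$ is definable. The coordinates $x\circ L$ then make $M$ a definable manifold, which we embed definably in a Euclidean space by means of bump functions.

\begin{definition}\label{def:iota}
Let $L$ be definable and $p\in M$. In an adapted chart, let $\ell_p$ be the affine function tangent to $S$ at $p$. The \emph{index} of $p$ is
\[
 \iota(p)=\varepsilon\,\ind(S-\ell_p,p).
\]
\end{definition}

The function $\iota$ is constructible by Fact~\ref{fact:euler}, and equals $\pm1$ on $M^\pm$. The first part of the next proof is the classical argument for the uniqueness of generating functions (cf.\ \cite{AGV}).

\begin{proposition}\label{prop:well}
The index does not depend on the adapted chart.
\end{proposition}

\begin{proof}
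Let $(x,y,z)$ and $(\tilde x,\tilde y,\tilde z)$ be two adapted charts. Translating $x$ and $\tilde x$ and subtracting the tangent affine functions, we may assume that $L(p)$ is the origin of both. Denote the generating functions by $u$ and $\tilde u$. Their Hessians at $0$ have the same corank $r$ by \eqref{eq:hess}. Let $j$ and $\tilde j$ be their numbers of negative eigenvalues.

The leaf through $L(p)$ is $\{y=z=0\}=\{\tilde y=\tilde z=0\}$. At its points, $d\tilde z$ is a positive multiple of $dz$. By Taylor's formula, $\tilde z=a\,(z+B(y,y))$ with a positive function $a$ and a smooth family $B$ of bilinear forms. On $L$ this gives
\[
 \tilde u\circ\tilde x=a\,v,\qquad v:=u+B(\nabla u,\nabla u).
\]
By the splitting lemma, there are coordinates $(x',x'')\in\R^r\times\R^{m-r}$ in which $u=u_0(x')+q(x'')$. Here $u_0$ is definable with zero $2$-jet, and $q$ is non-degenerate of index $j$.

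Let $I$ be the ideal generated by the components of $\nabla u_0$ and $x''$. Then $v-u\in I^2$. So the quadratic part of $v$ involves only $x''$. It has rank $m-r$, hence it is a non-degenerate form $\tilde q(x'')$ of index $\tilde j$. Moreover $\partial v/\partial x''=Ax''+A'\nabla u_0$ with $A(0)$ invertible. On the manifold $\partial v/\partial x''=0$, the components of $x''$ therefore lie in the ideal $I_0$ generated by $\nabla u_0$. By the splitting lemma again, $v$ is right equivalent to $v_0(x')+\tilde q(x'')$ with $v_0-u_0\in I_0^2$.

Put $v_t=u_0+t(v_0-u_0)$ for $0\le t\le1$. Since $u_0$ has zero $2$-jet, $\nabla v_t=(1+O(|x'|))\nabla u_0$. Hence $\partial_tv_t=\nabla v_t\cdot w_t$ for a smooth vector field $w_t$ vanishing at $0$. The flow of $-w_t$ shows that $v_0$ is right equivalent to $u_0$. So the germ $\{\tilde u\ge0\}$ is homeomorphic to $\{u_0+\tilde q\ge0\}$, and Lemma~\ref{lem:ind}(1) gives
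\[
 \ind(u,0)=(-1)^j\ind(u_0,0),\qquad \ind(\tilde u,0)=(-1)^{\tilde j}\ind(u_0,0).
\]

It remains to show that $\varepsilon(-1)^j$ does not depend on the chart. For $k\in\Ker\phi_L$ and $w\in\E_L$ at $p$, the number $d\alpha(dL(k),w)$ is well defined. In any adapted chart it is a positive multiple of $dx(k)\cdot dy(w)$. Choose a linear map $\beta:T_pM\to(\E_L)_p$ with $d\alpha(dL(k),\beta k)>0$ for all non-zero $k\in\Ker\phi_L$. In the chart, the block of $\beta$ belonging to $\Ker\Hess u$ has positive determinant. Thus $\det(\Hess u+t\beta)$ has the sign $(-1)^j$ for small $t>0$. So $\varepsilon(-1)^j$ is the sign of the Jacobian of $\phi_L+t\beta$, which is defined without a chart.
\end{proof}

\begin{example}\label{ex:table}
At a simple singular point, $|\iota|$ is found from \eqref{eq:ind} by counting the components of $\{u_0<0\}$:
\[
\begin{array}{c|cccccccc}
 \text{type}&A_{2k}&A_{2k+1}&D_{2k}^+&D_{2k}^-&D_{2k+1}&E_6&E_7&E_8\\ \hline
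 |\iota|&0&1&0&2&1&0&1&0
\end{array}
\]
At an $A_3$-point, $\nabla S$ has a Whitney cusp. Its local degree $\iota$ is the sign of the point used in \cite{SUY1,SUY3}.
\end{example}

\begin{example}
For $S=x_1x_2^2$, the front collapses the $x_1$-axis to a point, so no local degree is defined there. On this axis, $\iota=\varepsilon$ for $x_1>0$ and $\iota=-\varepsilon$ for $x_1\le0$.
\end{example}

\section{Four Gauss-Bonnet formulas in higher dimensions}\label{sec:GB}

\subsection{The signed formula for finite homomorphisms}
We first treat the case in which the index is a local degree. We use the following strengthening of a theorem of Ohmoto and Shiota \cite{OS}.

\begin{fact}[Czapla and Paw\l ucki \cite{CP}]\label{fact:tri}
Let $A\subset\R^N$ be a compact definable set with finitely many definable subsets. Then there are a finite simplicial complex $T$ in $\R^N$ and a definable homeomorphism $h:|T|\to A$ with the following properties. Each of the subsets is a union of images of open simplices, $h$ is a $C^1$ embedding on each open simplex, and $h$ extends to a $C^1$ map on a neighborhood of $|T|$.
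\end{fact}

\begin{proposition}\label{prop:finite}
Let $M$ be definable, $\phi:TM\to\E$ a homomorphism, and $a$ a constructible function on $M$. Suppose that near each point there is a trivialization of $\E$ in which $\phi=dg$, where $g$ is a definable $C^\infty$ map to $\R^m$ with finite fibers. Suppose also that $a$ is the local degree of $g$ with respect to the orientations of $M$ and $\E$. Then $\chi_\E=\int_Ma\,d\chi$.
\end{proposition}

\begin{proof}
Choose finitely many compact definable sets $B_j$ whose interiors cover $M$, each contained in the domain of such a map $g_j$.

Each $B_j$ is a finite union of compact definable sets on which $g_j$ is injective. Indeed, by definable triviality, $g_j(B_j)$ can be triangulated so that $g_j|_{B_j}$ is a trivial finite covering over each open simplex. Consider a section over an open simplex. Its set of limit values at a boundary point is connected and lies in a finite fiber, so it is a single point. Hence the section extends continuously to the closed simplex. The images of these extensions are the required sets.

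Each $B_j$ is also a finite union of definable $C^1$ submanifolds on which $g_j$ has constant rank. The fibers are finite, so $g_j$ is an immersion on each of them.

Apply Fact~\ref{fact:tri} to $M$, to all these subsets and to the level sets of $a$. Then $\phi\circ dh$ is injective on the tangent spaces of each open simplex. In barycentric coordinates $w=\sum w_v\,v$, define
\[
 \Psi(w)=\frac{\sum w_v^2\,v}{\sum w_v^2},\qquad
 s(h(w))=\phi\bigl(dh_w(\Psi(w)-w)\bigr).
\]
The map $\Psi$ preserves each open simplex, and its fixed points are the barycenters. So $s$ is a continuous section of $\E$ whose zeros are the images of the barycenters.

Let $b$ be the barycenter of a $k$-simplex $\sigma$. We claim that
\begin{equation}\label{eq:local}
 \text{the index of $s$ at $h(b)$ is }(-1)^{m-k}a(h(b)).
\end{equation}
Choose $j$ with $h(b)$ in the interior of $B_j$, and put $G=g_j\circ h$. Then $G$ is $C^1$ and injective on each closed simplex containing $b$, and is an immersion on the interior of $\sigma$. After a $C^1$ change of coordinates near $G(b)$, we can write $G=(G',G'')\in\R^k\times\R^{m-k}$, with $G(w)=(w-b,0)$ for $w\in\sigma$ near $b$. If $w$ is near $b$ and $G''(w)=0$, then $G(w)=G(b+G'(w))$. By injectivity,
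\begin{equation}\label{eq:G}
 G''(w)=0\quad\Longrightarrow\quad w\in\sigma .
\end{equation}

We now make three homotopies, none of which has a zero near $b$ other than $b$. First, the maps
\[
 w\mapsto t^{-1}\bigl(G(w+t(\Psi(w)-w))-G(w)\bigr)\qquad(0<t\le1)
\]
extend continuously to $s\circ h$ at $t=0$, and do not vanish for $w\ne b$ by injectivity. So $s\circ h$ is homotopic to $G\circ\Psi-G$.

Second, put $\bar w=\sum_{v\in\sigma}w_v\,v\big/\sum_{v\in\sigma}w_v$ and $\Psi_1(w)=2\bar w-b\in\sigma$. Expansion at $b$ gives $\Psi(w)=\Psi_1(w)+O(|w-b|^2)$. The barycentric coordinates at the vertices outside $\sigma$ show that $|w-\bar w|=O(|\Psi_1(w)-w|)$. Since $\bar w-b=(\Psi_1(w)-w)+(w-\bar w)$, it follows that $|w-b|=O(|\Psi_1(w)-w|)$. Hence for $w\ne b$ near $b$, the segment from $\Psi(w)$ to $\Psi_1(w)$ misses $w$. It lies in a closed simplex containing $w$ and $b$. So $G\circ\Psi-G$ is homotopic to
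\[
 G\circ\Psi_1-G=\bigl(2(\bar w-b)-G',\,-G''\bigr).
\]

Third, wherever $G''=0$, the first component of this map equals $G'$, by \eqref{eq:G}. So it is linearly homotopic to $(G',-G'')$, whose local degree is $(-1)^{m-k}$ times that of $G$. This proves \eqref{eq:local}.

Summing \eqref{eq:local} over all simplices, we get $\chi_\E=(-1)^m\int a\,d\chi$. For odd $m$ the left-hand side is zero, so the sign can be dropped.
\end{proof}

\subsection{The signed formula for wave fronts}

\begin{theorem}\label{thm:signed}
Let $L:M\to Y$ be a real analytic, or more generally a definable, Legendrian immersion. Then
\[
 \chi_{\E_L}=\int_M\iota\,d\chi .
\]
\end{theorem}

\begin{proof}
A \emph{null arc} of $L$ is a regular $C^1$ curve $\gamma$ in $M$ such that $L\circ\gamma$ is tangent to $\F$. In an adapted chart, this means that $\nabla S$ is constant along $\gamma$. The affine function tangent to $S$ is then constant along $\gamma$ as well.

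Suppose that $L$ has no null arc. An infinite definable set contains a regular $C^1$ curve, so $\nabla S$ has finite fibers in each definable chart. The theorem then follows from \eqref{eq:hess}, Lemma~\ref{lem:ind}(3) and Proposition~\ref{prop:finite}. So it suffices to remove the null arcs without changing either side of the formula.

Choose definable $C^\infty$ functions $\rho_1,\dots,\rho_k\ge0$ such that the sets $V_j=\{\rho_j>0\}$ cover $M$. We require that $\overline V_j$ lie in a connected definable open set $U_j$ whose closure lies in the domain of an adapted chart. We construct definable Legendrian immersions $L_0=L,L_1,\dots,L_k$, all so close to $L$ that these charts remain adapted on the sets $U_j$.

Let $S$ be the generating function of $L_{j-1}$ on $U_j$. We obtain $L_j$ by keeping the coordinate $x$ of each point of $U_j$ and replacing $S$ by $S+\rho_jP$. Here $P$ is a small element of the space $\mathcal P$ of polynomials of degree at most $2m+3$. By Lemma~\ref{lem:ind}(2) for affine functions and Proposition~\ref{prop:well}, $\int_M\iota\,d\chi$ does not change. The Euler number does not change either, since $L_j$ is homotopic to $L_{j-1}$.

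It remains to choose $P$. Fix $m+2$ distinct points $x_0,\dots,x_{m+1}$ of $V_j$. The $1$-jets of $\rho_jP$ at these points can be prescribed arbitrarily, as one sees by multiplying $\prod_{l\ne i}|x-x_l|^2$ by affine functions. So the requirement that $S+\rho_jP$ have the same tangent affine function at all of them defines an affine subspace of $\mathcal P$ of codimension $(m+1)^2$. The points depend on $m(m+2)=(m+1)^2-1$ parameters. Hence the union of all these subspaces is a definable set of dimension less than $\dim\mathcal P$. Take $P$ outside it.

Then no null arc of $L_j$ meets $V_j$. Outside $V_j$ both $\rho_j$ and $d\rho_j$ vanish, so $L_j=L_{j-1}$ there. Thus every null arc of $L_j$ is a null arc of $L_{j-1}$. By induction it misses $V_1\cup\dots\cup V_j$. Therefore $L_k$ has no null arc.
\end{proof}

We now pass to $C^\infty$ immersions. Let $J^k$ be the manifold of $k$-jets of oriented Legendrian submanifolds of $Y$. In an adapted chart, such a jet is the $(k+1)$-jet of a generating function. Let $O^k\subset J^k$ be the open set where $S-\ell_p$ has Milnor number at most $k$ in some adapted chart. Such a germ is determined up to right equivalence by its $(k+1)$-jet \cite{T}. So $\iota$ is a function on $O^k$. Evaluating it on polynomial representatives shows that it is locally semialgebraic in the charts.

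We call $L$ \emph{tame} if, for some $k$, its $k$-jet maps $M$ into an open subset of $O^k$, transversally to a subanalytic Whitney stratification on whose strata $\iota$ is constant. The Euler integral of $\iota$ is then a sum over the preimages of the strata. For large $k$, the complement of $O^k$ has codimension greater than $m$ \cite{T}. So tame immersions are open and dense, by Thom's transversality theorem. An immersion having only versally unfolded simple singularities, for instance only $A_k$-points, is tame: one stratifies by type.

\begin{corollary}\label{cor:tame}
Theorem~\ref{thm:signed} holds for tame $C^\infty$ Legendrian immersions.
\end{corollary}

\begin{proof}
In finitely many adapted charts in turn, replace $S$ by $S+\rho\,(P-S)$. Here $P$ is a polynomial $C^{k+2}$-close to $S$, and $\rho$ is a definable bump function of $x$. The new immersion is definable wherever the old one was, and also in the interior of $\{\rho=1\}$. If these interiors cover $M$, we end with a definable $L'$ whose $k$-jet is $C^1$-close to that of $L$. The two jet maps are joined by a homotopy of maps transversal to the stratification. By Thom's first isotopy lemma \cite{GWPL}, the preimages of each stratum under them are homeomorphic. So $L$ and $L'$ have the same Euler integral, and they also have the same Euler number.
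\end{proof}

\begin{example}\label{ex:blowup}
Let $g:M^4\to\mathbb{CP}^2$ be the blow-up of a point. Then $(g,0):M\to\mathbb{CP}^2\times\R$ is an analytic frontal with $\chi_\E=3$, $\chi(M^+)=2$ and $M^-=\emptyset$. Its singular set is a $2$-sphere, and the germs at all singular points are equivalent under $U(2)$. Any integer valued invariant of germs therefore has even Euler integral over $\Sigma$. So no such invariant extends Theorem~\ref{thm:signed} to frontals.
\end{example}

\subsection{The unsigned formula}
From now on $m$ is even. Let $\E$ have an inner product and a metric connection $D$, with Euler form $e(D)$, so that $\int_Me(D)=\chi_\E$. As in \cite{SUY3}, $d\hat A$ is the pull-back of the volume form of $\E$ by $\phi$, and $dA=(\sgn\lambda)\,d\hat A$. Define $\K$ on $M\setminus\Sigma$ by $e(D)=\K\,d\hat A$. Then $\K\,dA$ is bounded. For a coherent tangent bundle, $\K$ is the Gauss-Bonnet-Chern integrand of the induced metric; if $m=2$, it is $K/2\pi$.

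\begin{fact}[Chern \cite{C}]
On the unit sphere bundle $\pi:S\E\to M$ there is an $(m-1)$-form $\Pi$, locally determined by $D$, such that $d\Pi=-\pi^*e(D)$. It has integral $1$ on each fiber and is invariant under the antipodal map. For a Riemannian manifold with boundary, its pull-back by the outer unit normal is the boundary integrand of the Gauss-Bonnet-Chern theorem.
\end{fact}

For $v\in\E$, let $\Phi(v)=\langle v,\phi(\cdot)\rangle\in T^*M$. The set of \emph{unit conormal vectors}
\[
 Z=\{\xi\in S\E\,;\,\Phi(\xi)=0\}
\]
is the zero set of a section of $\pi^*T^*M$. It is an $S^{r-1}$-bundle over $\Sigma^r$. Suppose that $\phi$ and the inner product are analytic. Then $Z$ is a compact analytic set, and it carries the \emph{localized Euler class} $[Z]\in H_{m-1}(Z;\mathbb Z)$. In a neighborhood retracting onto $Z$, this class is represented by the oriented zero set of any transversal section close to $\Phi$.

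Along a hypersurface of corank one points, $Z$ consists of two vectors $\pm n$. We set
\begin{equation}\label{eq:kappa}
 \kappa\,d\tau:=n^*\Pi ,
\end{equation}
which does not depend on the sign of $n$. We write $\partial M^+$ for the part of such hypersurfaces which separates $M^+$ from $M^-$, oriented as the boundary of $M^+$.

\begin{theorem}\label{thm:unsigned}
Let $\phi:TM\to\E$ and the inner product be real analytic. Then there is a subanalytic cycle $\C$ in $Z$ representing $[Z]$ such that
\begin{equation}\label{eq:unsigned}
 \chi(M)=\int_{M\setminus\Sigma}\K\,dA+\int_\C\Pi .
\end{equation}
Moreover:
\begin{enumerate}
\item If $\Sigma\ne M$, then \eqref{eq:unsigned} holds for every subanalytic cycle representing $[Z]$.
\item If $\dim\Sigma^r\le m-r$ for all $r\ge1$, then $\C$ is unique. Its multiplicity at a generic point of an $(m-1)$-dimensional stratum of $Z$ is the local degree of $\Phi$ on a transversal $m$-disc.
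\item If $\Sigma\ne M$ and $\dim\Sigma^r<m-r$ for all $r\ge2$, then
\begin{equation}\label{eq:two}
 \chi(M)=\int_{M\setminus\Sigma}\K\,dA+2\int_{\partial M^+}\kappa\,d\tau .
\end{equation}
\end{enumerate}
Formula \eqref{eq:two} also holds for $C^\infty$ data if $\Phi|_{S\E}$ is transversal to the zero section and the part of $Z$ over the points of corank at least $2$ has measure zero in $Z$.
\end{theorem}

\begin{proof}
Embed $M$ in a Euclidean space, analytically in the analytic case, and let $\zeta$ be the restriction of a generic constant $1$-form. By Sard's theorem, $\zeta$ has non-degenerate zeros, and the section $\Phi-\zeta$ over the total space of $\E$ is transversal to zero. So
\[
 W=\{v\in\E\,;\,\Phi(v)=\zeta\}
\]
is an oriented $m$-manifold, closed as a subset of $\E$. Over $M\setminus\Sigma$, the projection $\pi:W\to M$ is a diffeomorphism whose orientation sign is $\sgn\lambda$. Over $\Sigma$, its non-empty fibers are affine spaces of positive dimension, so $\pi^*e(D)$ vanishes on $W$ there. Finally, $W$ meets the zero section transversally at the zeros of $\zeta$, with total intersection number $\chi(M)$.

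For almost all $t>0$, the set $Z_t=\{\xi\in S\E\,;\,\Phi(\xi)=t\zeta\}$ is a closed oriented manifold. It is the radial projection of the boundary of $W\cap\{|v|\le1/t\}$. Pull $\Pi$ back to $\E\setminus\{0\}$ by the radial projection. Apply Stokes' theorem on $W\cap\{\delta\le|v|\le1/t\}$, and let $\delta\to0$. This gives
\[
 \chi(M)=\int_{W\cap\{|v|\le1/t\}}\pi^*e(D)+\int_{Z_t}\Pi .
\]
By dominated convergence,
\begin{equation}\label{eq:limit}
 \chi(M)=\int_{M\setminus\Sigma}\K\,dA+\lim_{t\to0}\int_{Z_t}\Pi .
\end{equation}

In the analytic case, $X_t=\{(\xi,s)\,;\,\Phi(\xi)=s\zeta,\ 0<s\le t\}$ is a bounded oriented subanalytic $m$-manifold in $S\E\times\R$. As a subanalytic chain, its boundary is $\pm(Z_t-\C)$, where $\C$ is a cycle in $Z\times\{0\}$ independent of $t$. The chain $X_t$ has finite volume, which tends to $0$ with $t$. So Stokes' theorem for subanalytic chains shows that the limit in \eqref{eq:limit} is $\int_\C\Pi$. For small $t$, the chain $X_t$ projects into any given neighborhood of $Z$, so $\C$ represents $[Z]$. This proves \eqref{eq:unsigned}.

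(1) Two representatives differ by the boundary of a subanalytic $m$-chain in $Z$. The form $d\Pi=-\pi^*e(D)$ vanishes on that chain, since $\pi(Z)=\Sigma$ has dimension less than $m$.

(2) Here $\dim Z\le m-1$, so a class in $H_{m-1}(Z)$ contains only one cycle. Its multiplicity is its intersection number with a small transversal disc. This equals the intersection number of the disc with $Z_t$ for small $t$, which is the local degree of $\Phi$.

(3) Now all the $(m-1)$-dimensional strata of $Z$ lie over $\Sigma^1$. Near a point of $\Sigma^1$, choose a hyperplane field $H$ transversal to $\Ker\phi$. Choose a positive orthonormal frame $e_1,\dots,e_m$ of $\E$ with $e_m\perp\phi(H)$. Then there is a positive coframe $\theta^1,\dots,\theta^m$ with
\[
 \Phi(e_i)=\theta^i\quad(i<m),\qquad \Phi(e_m)=\lambda\theta^m,
\]
after $\lambda$ is multiplied by a positive function. The local degrees in (2) can be computed from the perturbation $\Phi-t\theta^m$. Its zero set consists of $e_m$ over $\{\lambda=t\}$ and of $-e_m$ over $\{\lambda=-t\}$. By the orientation of $W$ found above, these two pieces are oriented as $\partial\{\lambda\ge t\}$ and $-\partial\{\lambda\le-t\}$. As $t\to0$, both tend to $\partial M^+=-\partial M^-$. Hence $\C$ is the oriented double cover $\{\pm n\}$ of $\partial M^+$, and \eqref{eq:two} follows.

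In the $C^\infty$ case, $Z$ is a closed manifold and $Z_t$ converges smoothly to it. So the limit in \eqref{eq:limit} is $\int_Z\Pi$. In the frame above, transversality means $d\lambda\ne0$ on $\Sigma^1$. The same computation shows that $Z$ is, up to a null set, the oriented double cover of $\partial M^+$.
\end{proof}

\begin{remark}
At an $A_2$-point of a coherent tangent bundle, let $n$ be the outer conormal of the two sheets. Then $Dn=\phi\circ S_\phi$ on $T\Sigma$, where $S_\phi$ is the singular shape operator of \cite{SUY3}. So $\kappa$ in \eqref{eq:kappa} is Chern's boundary polynomial with $S_\phi$ as the shape operator, and $d\tau$ is the induced volume element. For $m=2$ we get $\kappa=\kappa_s/2\pi$. For $m=4$,
\[
 \kappa=\frac{\kappa_1\kappa_2\kappa_3}{2\pi^2}
 +\frac{K_{23}\kappa_1+K_{31}\kappa_2+K_{12}\kappa_3}{4\pi^2}.
\]
Here $\kappa_i$ are the singular principal curvatures, with unit principal directions $X_i$, and $K_{ij}=\langle R^D(X_i,X_j)\phi(X_j),\phi(X_i)\rangle$.
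\end{remark}

\begin{example}
Let $m=2$, and let $p$ be an isolated zero of $\phi$. By (2), the circle $S\E_p$ contributes to \eqref{eq:unsigned} the mean value over $\xi$ of the index of the $1$-form $\langle\xi,\phi\rangle$ at $p$. This is $-1$ at a $D_4^-$-point. At a $D_4^+$-point it is $1-2\theta/\pi$, where $\theta$ is the angle between the two cuspidal edges (cf.\ \cite{S1,S2}). So the strict inequality in (3) is needed.
\end{example}

\begin{corollary}\label{cor:generic}
Formula \eqref{eq:two} holds for $\phi_L$ if $M$ is covered by adapted charts in which $x\mapsto\Hess S(x)$ is transversal to the manifold of symmetric matrices of corank $r$, for every $r$. This condition holds for an open dense set of $C^\infty$ Legendrian immersions.
\end{corollary}

\begin{proof}
Put $A=\Hess S$. If we identify $\E_L$ with its dual, then $\Phi(\xi)=A(x)\xi$. Let $A(x)\xi=0$ with $\xi\neq0$. The variations of $\xi$ give the image of $A(x)$. By hypothesis, the variations of $x$ induce all symmetric forms on $\Ker A(x)$, and applying these to $\xi$ gives the whole cokernel. So $\Phi$ is transversal to zero. The set $\Sigma^r$ has codimension $r(r+1)/2$. Hence the part of $Z$ over it has dimension $m-1-r(r-1)/2$, which is less than $m-1$ for $r\ge2$. The last assertion is Thom's transversality theorem.
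\end{proof}

\subsection{The four formulas and their applications}
For a front, let $D$ be the connection induced on $\E=\nu^\perp$. As in \cite{SUY3}, the symbol $\#$ marks the objects belonging to $\psi$. Applying the preceding results to the two foliations of Example~\ref{ex:front}, we obtain our main theorem.

\begin{theorem}\label{thm:four}
Let $m$ be even, and let $f:M^m\to N^{m+1}(c)$ be a real analytic front in an oriented space form. Then
\begin{align}
 \int_Me(D)&=\chi(M^+)-\chi(M^-)+\int_\Sigma\iota\,d\chi,\label{eq:1}\\
 \chi(M)&=\int_{M\setminus\Sigma}\K\,dA+\int_\C\Pi,\label{eq:2}\\
 \int_Me(D)&=\chi(M_\#^+)-\chi(M_\#^-)+\int_{\Sigma_\#}\iota_\#\,d\chi,\label{eq:3}\\
 \chi(M)&=\int_{M\setminus\Sigma_\#}\K_\#\,dA_\#+\int_{\C_\#}\Pi.\label{eq:4}
\end{align}
The first two formulas hold in any oriented analytic Riemannian manifold. All four hold for an open dense set of $C^\infty$ fronts, with $2\int\kappa\,d\tau$ and $2\int\kappa_\#\,d\tau_\#$ as the last terms of \eqref{eq:2} and \eqref{eq:4}.
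\end{theorem}

\begin{proof}
Since $m$ is even, $\chi_c=\chi$ on open subsets of $M$. So \eqref{eq:1} and \eqref{eq:3} are Theorem~\ref{thm:signed}, while \eqref{eq:2} and \eqref{eq:4} are Theorem~\ref{thm:unsigned}. For the last assertion, use Corollaries~\ref{cor:tame} and \ref{cor:generic}.
\end{proof}

\begin{example}
A generic $4$-dimensional front has singular points of types $A_2,\dots,A_5$, $D_4^\pm$ and $D_5$. For a type $X$, let $[X]$ be $\chi_c$ of the set of its points with $\iota>0$, minus $\chi_c$ of the set of its points with $\iota<0$. By Example~\ref{ex:table},
\[
 \chi_\E=\chi(M^+)-\chi(M^-)+[A_3]+[A_5]+2[D_4^-]+[D_5].
\]
Without the last two terms, this is the formula of \cite{SUY4}.
\end{example}

The next corollary extends the Bleecker-Wilson formula \cite{BW}, as well as Theorems 3.12 and 3.18 and Remark 3.22 of \cite{SUY3}.

\begin{corollary}
Let $f:M^m\to N^{m+1}(c)$ be a real analytic immersion, with $m$ even and $\nu$ chosen so that $M^+=M$. Then
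\[
 2\chi(M_\#^-)=\int_{\Sigma_\#}(\iota_\#-1)\,d\chi .
\]
If $N=\R^{m+1}$ and $G$ is the Gauss-Kronecker curvature, then
\[
 \int_{\C_\#}\Pi=\frac4{\operatorname{vol}S^m}\int_M\min(0,G)\,dA
 \le-2\sum_{i\ \mathrm{odd}}b_i(M).
\]
\end{corollary}

\begin{proof}
Since $\E\cong TM$, the left-hand side of \eqref{eq:3} is $\chi(M)=\chi(M_\#^+)+\chi(M_\#^-)+\chi(\Sigma_\#)$. This gives the first formula. In $\R^{m+1}$ we have $e(D)=c_mG\,dA$ and $\K_\#\,dA_\#=c_m|G|\,dA$, where $c_m=2/\operatorname{vol}S^m$. So \eqref{eq:4} gives the equality. The inequality follows from the Chern-Lashof inequality $c_m\int|G|\,dA\ge\sum b_i(M)$ \cite{CL}.
\end{proof}

\subsection{The case of bounded curvature}
In this subsection, $f$ is a $C^\infty$ front of even dimension in an arbitrary Riemannian manifold. We say that $k\in\R$ is a principal curvature at $p$ of multiplicity $\dim\Ker(\psi+k\phi)_p$, and that $\infty$ is one of multiplicity $\dim\Ker\phi_p$.

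\begin{lemma}\label{lem:odd}
If at every point some principal curvature has odd multiplicity, then $\chi(M)=0$.
\end{lemma}

\begin{proof}
Give $TM$ the Riemannian metric $|\phi|^2+|\psi|^2$. The form $\langle\phi(\cdot),\psi(\cdot)\rangle$ is symmetric, so $\phi\pm i\psi$ are unitary. Thus $U=(\phi-i\psi)^{-1}(\phi+i\psi)$ is a unitary endomorphism of $TM\otimes\mathbb C$. Its eigenspace for $e^{2i\theta}$ is the complexification of $\Ker(\cos\theta\,\psi-\sin\theta\,\phi)$. In particular, there are $m$ principal curvatures, and they vary continuously in $\R\cup\{\infty\}$.

Near each point, take the spectral projection $P$ of $U$ belonging to a small circle around an eigenvalue of odd multiplicity. Then $R=1-2P$ is a smooth field of orientation reversing orthogonal involutions of $TM$. Choose finitely many such fields $R_j$. Choose also functions $\rho_j$, supported in their domains and equal to $1$ on open sets $V_j$ which cover $M$. The $R_j$ commute, being functions of $U$. Starting from any metric connection $\nabla^0$, put
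\[
 \nabla^j=\Bigl(1-\frac{\rho_j}2\Bigr)\nabla^{j-1}+\frac{\rho_j}2\,R_j\circ\nabla^{j-1}\circ R_j .
\]
This is a metric connection for which $R_j$ is parallel on $V_j$. By commutativity, $R_i$ remains parallel on $V_i$ for $i<j$. So the curvature $\Omega$ of the last connection commutes near each point with some $R_j$. Hence $\operatorname{Pf}\Omega=\operatorname{Pf}(R_j\Omega R_j^{-1})=-\operatorname{Pf}\Omega$. The Euler form vanishes, and $\chi(M)=0$.
\end{proof}

\begin{theorem}\label{thm:neg}
Suppose that the regular set of $f$ is dense. Suppose also that on it the extrinsic sectional curvature $K^{\ext}$ is bounded and the product of the principal curvatures is negative. Then $\chi(M)=0$. In particular, $\chi(M)=0$ if $m=2$ and $-C\le K^{\ext}<0$ on a dense regular set.
\end{theorem}

\begin{proof}
At a regular point the product is negative, so some multiplicity is odd. If $\infty$ had multiplicity at least $2$ at a singular point, then two principal curvatures would tend to infinity along a sequence of regular points. Their product is a value of $K^{\ext}$, which is bounded. So $\infty$ has multiplicity $1$ at every singular point, and Lemma~\ref{lem:odd} applies.
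\end{proof}

\begin{example}
Neither inequality in the case $m=2$ can be relaxed. A closed minimal surface of genus at least $2$ in $S^3$ \cite{La} satisfies $-C\le K^{\ext}\le0$ and has $\chi<0$. Its unit normal $\nu:M\to S^3$ is a front, singular only at the finitely many umbilics. The extrinsic curvature of $\nu$ is the reciprocal of that of the surface, so it is at most $-1/C$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.
\bibitem{B} K. Behrend, \emph{Donaldson-Thomas type invariants via microlocal geometry}, Ann. of Math. \textbf{170} (2009), 1307--1338.
\bibitem{BW} D. Bleecker and L. Wilson, \emph{Stability of Gauss maps}, Illinois J. Math. \textbf{22} (1978), 279--289.
\bibitem{C} S. S. Chern, \emph{On the curvatura integra in a Riemannian manifold}, Ann. of Math. \textbf{46} (1945), 674--684.
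\bibitem{CL} S. S. Chern and R. K. Lashof, \emph{On the total curvature of immersed manifolds II}, Michigan Math. J. \textbf{5} (1958), 5--12.
\bibitem{CP} M. Czapla and W. Paw\l ucki, \emph{Strict $C^1$-triangulations in o-minimal structures}, Topol. Methods Nonlinear Anal. \textbf{52} (2018), 739--747.
\bibitem{DZ} W. Domitrz and M. Zwierzy\'nski, \emph{The Gauss-Bonnet theorem for coherent tangent bundles over surfaces with boundary and its applications}, J. Geom. Anal. \textbf{30} (2020), 3243--3274.
\bibitem{D} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.
\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.
\bibitem{DF} N. Dutertre and T. Fukui, \emph{On the topology of stable maps}, J. Math. Soc. Japan \textbf{66} (2014), 161--203.
\bibitem{Fu} J. H. G. Fu, \emph{Curvature measures of subanalytic sets}, Amer. J. Math. \textbf{116} (1994), 819--880.
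\bibitem{GWPL} C. G. Gibson, K. Wirthm\"uller, A. A. du Plessis and E. J. N. Looijenga, \emph{Topological stability of smooth mappings}, Lecture Notes in Math. 552, Springer, 1976.
\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{Geometric residue theorems}, Amer. J. Math. \textbf{117} (1995), 829--873.
\bibitem{H} K. Hashibori, \emph{Gauss-Bonnet type formulas for frontal bundles over surfaces with boundary and their applications}, arXiv:2305.06007.
\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem{Kh} G. N. Khimshiashvili, \emph{On the local degree of a smooth map}, Soobshch. Akad. Nauk Gruzin. SSR \textbf{85} (1977), 309--312.
\bibitem{K} M. Kossowski, \emph{The Boy-Gauss-Bonnet theorems for $C^\infty$-singular surfaces with limiting tangent bundle}, Ann. Global Anal. Geom. \textbf{21} (2002), 19--29.
\bibitem{LLR} R. Langevin, G. Levitt and H. Rosenberg, \emph{Classes d'homotopie de surfaces avec rebroussements et queues d'aronde dans $\R^3$}, Canad. J. Math. \textbf{47} (1995), 544--572.
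\bibitem{La} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. \textbf{92} (1970), 335--374.
\bibitem{N} I. Nakai, \emph{Elementary topology of stratified mappings}, Adv. Stud. Pure Math. \textbf{29} (2000), 221--243.
\bibitem{OS} T. Ohmoto and M. Shiota, \emph{$C^1$-triangulations of semialgebraic sets}, J. Topol. \textbf{10} (2017), 765--775.
\bibitem{S1} K. Saji, \emph{Normal form of $D_4^+$-singularities of fronts and its applications}, arXiv:2312.05931.
\bibitem{S2} K. Saji, \emph{Geometry of $D_4^-$-front singularities and a Gauss-Bonnet type formula}, arXiv:2606.29491.
\bibitem{SUY1} K. Saji, M. Umehara and K. Yamada, \emph{The geometry of fronts}, Ann. of Math. \textbf{169} (2009), 491--529.
\bibitem{SUY2} K. Saji, M. Umehara and K. Yamada, \emph{Behavior of corank one singular points on wave fronts}, Kyushu J. Math. \textbf{62} (2008), 259--280.
\bibitem{SUY3} K. Saji, M. Umehara and K. Yamada, \emph{Coherent tangent bundles and Gauss-Bonnet formulas for wave fronts}, J. Geom. Anal. \textbf{22} (2012), 383--409. Numbering as in arXiv:0910.3456.
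\bibitem{SUY4} K. Saji, M. Umehara and K. Yamada, \emph{An index formula for a bundle homomorphism of the tangent bundle into a vector bundle of the same rank, and its applications}, J. Math. Soc. Japan \textbf{69} (2017), 417--457.
\bibitem{Sc} P. Schapira, \emph{Operations on constructible functions}, J. Pure Appl. Algebra \textbf{72} (1991), 83--93.
\bibitem{T} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.
\bibitem{V} O. Ya. Viro, \emph{Some integral calculus based on Euler characteristic}, Lecture Notes in Math. 1346, Springer, 1988, 127--138.
\end{thebibliography}

\end{document}
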